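\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\RG}{\mathbf{R}\Gamma}

\begin{document}

\title{Modularity at non-ordinary Eisenstein primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove the universal modularity conjecture of Hsu, Pozzi and Wang-Erickson. We also prove an integral $R=\T$ theorem at non-ordinary Eisenstein primes in arbitrary weight. At squarefree level $\Gamma_0(N)$ it excludes only the twists of $1\oplus\omega$, where the counterexamples lie. The main tool is an acyclicity theorem for the torus invariants of a Koszul complex.
\end{abstract}

\section{Introduction}

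Fix a prime $p\geq5$, a weight $k\geq2$, a squarefree integer $N$ prime to $p$, and a subgroup $\Delta\subset(\Z/N)^{\times}$, corresponding to a group $\Gamma_1(N)\subset\Gamma_\Delta\subset\Gamma_0(N)$. Let $\tilde\T_{\Delta,k}$ be the $\Z_p$-algebra generated by the diamond operators, the $U_\ell$ for $\ell|N$, and the $T_q$ for $q\nmid N$ (including $T_p$), acting on $M_k(\Gamma_\Delta,\Z_p)$. Call a maximal ideal \emph{Eisenstein} if its Galois representation is reducible. Integral comparisons with deformation rings at such ideals were obtained by Skinner and Wiles \cite{SW}, Calegari and Emerton \cite{CE}, and Wake and Wang-Erickson \cite{WWE1,WWE2}, among others. These results concern ordinary forms. For non-ordinary forms, Pan \cite{Pan} proved that the expected Galois representations in characteristic zero are modular, which leaves open whether the deformation ring has $p$-torsion.

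Hsu, Pozzi and Wang-Erickson \cite{HPW} have recently proposed a statement covering all residual representations at once. They construct a ring $\tilde R_{\Delta,k}$ parametrizing pseudorepresentations of weight $k$ and level $\Gamma_\Delta$, equipped with a crystalline Frobenius trace $a_p$ and with eigenvalues $u_\ell$ for $\ell|N$. They also construct a surjection $\phi:\tilde R_{\Delta,k}\to\tilde\T_{\Delta,k}$. Their Conjecture 1.2.1 predicts that $\ker\phi$ is $\Z_p$ if $k=2$, is $\Delta\otimes\Z/p^{1+v_p(k)}$ if $(p-1)|k$, and is zero otherwise. In particular, $\phi$ should be an isomorphism when $k>2$ and $p\nmid\varphi(N)$. Write $\varepsilon$ for the cyclotomic character and $\omega$ for its reduction.

\medskip
\textbf{Theorem 1.1.} \emph{Suppose $p\nmid\varphi(N)$ and $k=2+i(p+1)$ with $1\leq i\leq p-1$. Then $\omega^i\oplus\omega^{i+1}$, with $a_p=0$ and $u_\ell=\ell^{i+1}$, defines a homomorphism $\tilde R_{\Delta,k}\to\F_p$ which does not factor through $\phi$. Thus the conjecture is false for every $p\geq5$, already at level one.}
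\medskip

The proof is short. It shows that the missing Eisenstein series of weight two, which the conjecture accounts for when $k=2$, causes a further defect at non-ordinary ideals in higher weight. Most of this paper is devoted to the remaining non-ordinary Eisenstein ideals.

Let $\cO$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field $\F$. Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $Np\infty$, and write $G_v$ for the local Galois groups. Fix an odd representation $\rb=\overline\chi_1\oplus\overline\chi_2:G\to\mathrm{GL}_2(\F)$ and elements $\overline u_\ell\in\F^\times$, subject to the following conditions:
\begin{itemize}
\item $\omega^{1-k}\det\rb$ is a character of $(\Z/N)^\times/\Delta$,
\item for $\ell|N$, $\rb|G_\ell$ has an unramified rank one quotient on which $\mathrm{Frob}_\ell$ acts by $\overline u_\ell$,
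\item $\rb|G_p$ is the semisimplified reduction of an irreducible crystalline representation with Hodge-Tate weights $0$ and $k-1$,
\item $\rb|G_p$ is a sum of two characters whose ratio is not $1$, $\omega$ or $\omega^{-1}$.
\end{itemize}
Let $\T_\Delta$ be the localization of $\tilde\T_{\Delta,k}\otimes\cO$ at the eigensystem given by $\rb$, the $\overline u_\ell$, and $T_p\mapsto0$. A priori it could be zero. Let $R_\Delta$ be the corresponding pseudodeformation ring, defined in \S3.1.

\medskip
\textbf{Theorem 1.2.} \emph{The natural map $R_\Delta\to\T_\Delta$ is an isomorphism. In particular, both rings are nonzero and finite flat over $\cO$.}
\medskip

There is no bound on $k$, and no assumption on class groups or Selmer groups. At level $\Gamma_0(N)$ both $\overline\chi_i$ are powers of $\omega$, so the last condition says exactly that $\rb$ is not a twist of $1\oplus\omega$.

We define $R_\Delta$ by explicit equations expressing the local conditions described in \cite[\S1.5]{HPW}. Theorem 1.2 is a statement about this ring; we do not carry out a formal comparison with the constructions of \cite[\S\S4--5]{HPW}. Theorem 1.1 concerns a single $\F_p$-point, and does not depend on any choice of scheme structure. We do not determine $\ker\phi$ at the twists of $1\oplus\omega$, and we do not treat ordinary ideals.

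Here is the idea behind Theorem 1.2. Known results imply that $R=R_{\{1\}}$ is finite over $\cO$ and agrees with the Hecke algebra after inverting $p$, so the issue is flatness. If $\rb$ were irreducible, one would present $R$ over a Cohen-Macaulay ring and use finiteness to see that the relations form a regular sequence, as in \cite{Bo,KW}. Here $R$ is the degree zero part of a $\Z$-graded ring $P/(f_1,\dots,f_r)$. The $f_j$ need not form a regular sequence, since extensions between $\overline\chi_1$ and $\overline\chi_2$ can sweep out components of large dimension. We therefore keep the whole Koszul complex $K$ of the $f_j$. The Euler characteristic formula gives $\mathrm{depth}\,P\geq r+2$. It also shows that there are just few enough relations of degrees $\pm1$ for the loci of extensions to contribute no local cohomology in degree zero. It follows that $K_0$ has depth at least one. Since its support has dimension at most one, $K_0$ is a resolution of $R$, and $R$ is flat.

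The principle that a bound on the support forces a complex into a single cohomological degree is used in modularity lifting by Calegari and Geraghty \cite{CG} and by Hansen \cite[Theorem 2.1.1]{Ha}. Bounding the degrees of local cohomology along unstable loci is a technique from invariant theory \cite{VdB,Te}. We also need the crystalline deformation ring with $a_p$ adjoined to be Cohen-Macaulay. The idea of proving this by patching coherent cohomology is due to Bao \cite{Bao}; we include a proof in the case we need, and claim no novelty for it.

\section{Commutative algebra}

\subsection{An acyclicity theorem in degree zero}

Let $P=\bigoplus_{w\in\Z}P_w$ be a Noetherian graded ring. Then $P_0$ is Noetherian, and each component of a finite graded $P$-module is finite over $P_0$. Let $I_+$ and $I_-$ be the ideals generated by the homogeneous elements of positive and of negative degree. We say $P$ has \emph{type} $(a_+,a_-)$ if
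\[
H^\ast_{I_+}(P)_w=0\ \text{ for }w>-a_+,\qquad H^\ast_{I_-}(P)_w=0\ \text{ for }w<a_-.
\]
Computing with \v{C}ech complexes gives the following rules. A ring concentrated in degree zero has type $(0,0)$. Adjoining a variable of degree $1$, $-1$ or $0$ adds $(1,0)$, $(0,1)$ or $(0,0)$ to the type. Types add under tensor products of flat $\cO$-algebras. The type is preserved by flat base change on $P_0$, and by dividing by a nonzerodivisor of degree zero.

Call $P$ \emph{local} if $P_0$ is local, with maximal ideal $\m$, and $P_wP_{-w}\subset\m$ for all $w\neq0$. Then $\mathfrak M=\m P+I_++I_-$ is a maximal ideal, and the depth of $P$ means its depth at $\mathfrak M$.

\medskip
\textbf{Theorem 2.1.1.} \emph{Let $P$ be local of type $(a_+,a_-)$. Let $f_1,\dots,f_r\in\mathfrak M$ be homogeneous, with Koszul complex $K$, and set $R=(P/(f_1,\dots,f_r))_0$. Assume the following.}
\begin{description}
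\item[i.] \emph{The positive degrees among the $\deg f_j$ have sum $<a_+$, and the negative ones have sum $>-a_-$.}
\item[ii.] \emph{$\mathrm{depth}\,P\geq r+2$.}
\item[iii.] \emph{$\dim R\leq1$.}
\end{description}
\emph{Then the degree zero part $K_0$ is a resolution of $R$, and $R$ has depth one.}

\medskip
\emph{Proof.} Place $K$ in cohomological degrees $[-r,0]$. By i., its terms are free on generators whose degrees lie strictly between $-a_-$ and $a_+$. Hence $\RG_{I_\pm}(K)_0=0$. Put $J_\pm=I_\pm+\m P$. Since $\RG_{J_\pm}=\RG_\m\circ\RG_{I_\pm}$ and $\RG_\m$ preserves degrees, we also have $\RG_{J_\pm}(K)_0=0$.

Now $J_++J_-=\mathfrak M$. If $x$ has degree $s>0$ and $y$ has degree $-t<0$, then $x^ty^s\in\m$, so $J_+\cap J_-$ has the same radical as $\m P$. The Mayer-Vietoris triangle
\[
\RG_{\mathfrak M}(K)\to\RG_{J_+}(K)\oplus\RG_{J_-}(K)\to\RG_{\m P}(K)\to
\]
therefore gives $H^i_\m(K_0)\simeq H^{i+1}_{\mathfrak M}(K)_0$. By ii., the right-hand side vanishes for $i\leq0$.

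Each $H^j(K_0)$ is a finite $R$-module. By iii., the spectral sequence
\[
E_2^{i,j}=H^i_\m(H^j(K_0))\Rightarrow H_\m^{i+j}(K_0)
\]
is supported in the columns $i=0,1$, so it degenerates. As $j\leq0$, only $E_2^{1,0}$ can be nonzero. A nonzero finite module has some nonzero local cohomology, so $H^j(K_0)=0$ for $j<0$, and $H^0(K_0)=R$ has depth one. $\square$

\medskip
Our graded rings arise as follows. Let $\widehat P$ be a complete local Noetherian $\cO$-algebra with residue field $\F$ and an action of $\mathbf G_m$, meaning compatible gradings on its quotients by the powers of the maximal ideal. The direct sum $P$ of its homogeneous components is a local graded ring with completion $\widehat P$. This construction commutes with dividing by homogeneous elements. If $\widehat P$ is the completion of a Noetherian graded ring $P'$ at a homogeneous maximal ideal, then $P=P'\otimes_{P'_0}\widehat{P'_0}$, so $P$ inherits the type of $P'$.

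\subsection{A determinantal ring}

Let $\ell$ be a prime, let $X$ and $Y$ be generic $2\times2$ matrices, and put $\Phi=u+X$ and $\Sigma=1+Y$. Let $D_\ell$ be the quotient of $\cO[u,X,Y]$ by the entries of $\Phi\Sigma-\Sigma^\ell\Phi$ and the $2\times2$ minors of the $2\times4$ matrix $(X|Y)$. Give the upper right entries degree $1$, the lower left entries degree $-1$, and the other variables degree $0$. Closely related rings were studied by Snowden \cite{Sn}.

\medskip
\textbf{Lemma 2.2.1.} \emph{The ring $D_\ell$ is $\cO$-flat, has type $(1,1)$, and has depth at least $5$ at every maximal ideal containing $\varpi$.}

\medskip
\emph{Proof.} Let $S=\cO[u,v,\alpha,\beta]$, where $v$ is a column and $\alpha,\beta$ are rows, each of length two. Let $S_{(j)}$ be the span of the monomials whose total exponent in $v$ exceeds their total exponent in $\alpha,\beta$ by $j$. Setting $X=v\alpha$ and $Y=v\beta$ identifies $S_{(0)}$ with the quotient of $\cO[u,X,Y]$ by the minors; this is the Segre embedding of $\mathbf P^1\times\mathbf P^3$. For $j=0,1,2$ the line bundles $\cO(n+j,n)$ have no intermediate cohomology for any $n$, so $S_{(j)}$ is a maximal Cohen-Macaulay $S_{(0)}$-module. It has depth $7$ at the ideals in question.

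Put $e=\sum_{j<\ell}(1+\beta v)^j$. Then $\Sigma^\ell=1+eY$, and $\Phi\Sigma-\Sigma^\ell\Phi=v\gamma$ with
\[
\gamma=\lambda\beta-\mu\alpha,\qquad\lambda=\alpha v+u(1-e),\qquad\mu=e\cdot\beta v.
\]
The entries $\gamma_1,\gamma_2$ are coprime modulo $\varpi$. Indeed, a common prime factor divides both $\lambda\det(\alpha,\beta)$ and $\mu\det(\alpha,\beta)$. It is not $\det(\alpha,\beta)$, since $\gamma$ remains nonzero on setting $\alpha=0$. So it divides $\mu$, and does not involve $\alpha$. But it then divides the coefficients $v_1,v_2$ of $\alpha_1,\alpha_2$ in $\lambda$, which is impossible. Thus $\varpi,\gamma_1,\gamma_2$ is a regular sequence, and the Koszul complex gives a sequence
\[
0\to S_{(2)}e_1e_2\to S_{(1)}e_1\oplus S_{(1)}e_2\to S_{(0)}\to D_\ell\to0,\qquad de_i=\gamma_i,
\]
which is exact and remains so modulo $\varpi$. This proves flatness and the bound on the depth.

Extend the grading to $S$ by giving $v_1$ degree $1$, giving $\alpha_1,\beta_1$ degree $-1$, and giving the other variables degree $0$. Then $\deg e_1=-1$ and $\deg e_2=0$. The upper right entries of $X$ and $Y$ generate the ideal $(v_1)\cap(\alpha_2,\beta_2)$ of $S$. By Mayer-Vietoris, it suffices to bound the degrees in the local cohomology of $S$ along $(v_1)$, $(\alpha_2,\beta_2)$ and $(v_1,\alpha_2,\beta_2)$.

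These modules are spanned by Laurent monomials. Let $s_i$ be the exponent of $v_i$ in such a monomial, and $n_i$ the total exponent of $\alpha_i,\beta_i$. Then $n_1,s_2\geq0$, and either $s_1\leq-1$ or $n_2\leq-2$. In the part indexed by $(j)$ the degree is
\[
s_1-n_1=j+n_2-s_2\leq\max(-1,j-2).
\]
So the local cohomology of each term of the resolution lies in degrees $\leq-1$. This gives the condition on $I_+$. Conjugating by a permutation matrix gives the condition on $I_-$. $\square$

\section{Modularity lifting}

We keep the notation of the introduction, enlarging $\cO$ when convenient. Let $m$ be the number of primes dividing $N$. Besides the reducible $\rb$ of Theorem 1.2, we allow \emph{auxiliary} ones. These satisfy the same four conditions, are induced from a character of an imaginary quadratic field in which $p$ splits, and are absolutely irreducible over $\Q(\zeta_p)$. In both cases $H^0(G,\ad\,\rb(1))=0$. Fix a complex conjugation $\sigma_\infty$, and a basis in which $\rb(\sigma_\infty)=\mathrm{diag}(1,-1)$.

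\subsection{Deformation rings}

Let $R_v^\square$ be the universal lifting ring of $\rb|G_v$. For $\ell|N$ all lifts are tame, and are described by the images $\Phi$ and $\Sigma$ of a Frobenius element and of a generator of tame inertia. Let $A_\ell$ be the completion of $D_\ell$ at the point defined by $\rb$ and $\overline u_\ell$, and write $u_\ell$ for the variable $u$. This is a finite $R_\ell^\square$-algebra. Over a field, the vanishing of the minors says that there is an unramified quotient with Frobenius eigenvalue $u_\ell$. Over any ring it amounts to the Cayley-Hamilton type identities $X^\ast X=Y^\ast Y=Y^\ast X=0$, where $\ast$ denotes the adjugate.

By Kisin \cite{Ki1}, $R_p^\square$ has a reduced $\cO$-flat quotient $R_p^k$ whose points in finite $\cO[1/p]$-algebras are the crystalline lifts with weights $0$ and $k-1$. Its generic fibre is regular of pure dimension $5$. The trace of crystalline Frobenius, normalized to match $T_p$, is an element $a_p\in R_p^k[1/p]$ integral over $R_p^k$; cf.\ \cite[Corollary 2.11]{CEG}. Let $A_p$ be the local factor of $R_p^k[a_p]$ in which $a_p$ is not a unit. Its points in characteristic zero are exactly the irreducible crystalline lifts. After a ramified extension of coefficients every two-dimensional representation has a lattice with semisimple reduction, so $A_p\neq0$.

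Let $R^{\mathrm{gl}}$ parametrize the lifts $\rho$ of $\rb$ to representations of $G$ with $\rho(\sigma_\infty)=\mathrm{diag}(1,-1)$. Set
\[
R^{\mathrm{loc}}=\widehat\bigotimes_{v|Np}R_v^\square,\qquad A^{\mathrm{loc}}=\widehat\bigotimes_{v|Np}A_v,\qquad\widehat B=R^{\mathrm{gl}}\otimes_{R^{\mathrm{loc}}}A^{\mathrm{loc}}.
\]
Suppose $\rb$ is reducible. Conjugation by $\mathrm{diag}(t,1)$ gives an action of $\mathbf G_m$ on all these rings. For $A_p$, this is because it is the quotient of $R_p^\square[[a_p]]$ by the ideal of a set of points stable under all $t\in\overline\Z_p^\times$, and such an ideal is homogeneous. We define
\[
R=B_0.
\]
The diagonal entries of $\rho(g)$ are $\frac12(\mathrm{tr}\rho(g)\pm\mathrm{tr}\rho(\sigma_\infty g))$, and
\[
\rho(g)_{12}\rho(h)_{21}=\rho(gh)_{11}-\rho(g)_{11}\rho(h)_{11}.
\]
So $R$ is topologically generated by the traces, $a_p$ and the $u_\ell$. It is finite over the closed subring generated by the traces, since $\widehat B$ is finite over $R^{\mathrm{gl}}$. In the language of \cite[\S1.3]{BC}, it is the ring of scalars of a generalized matrix algebra.

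If $\rb$ is auxiliary, let $R$ be the usual unframed deformation ring with the same local conditions. It has the same generators and the same finiteness property, and $\widehat B\simeq R[[t]]$. In both cases $\varepsilon^{1-k}\det\rho$ is a character $(\Z/N)^\times\to R^\times$, and $R_\Delta$ denotes the quotient of $R$ on which it is trivial on $\Delta$.

To describe $A_p$, diagonalize $\rb|G_p$ and choose $g_0\in G_p$ such that $\rb(g_0)$ has distinct eigenvalues. Every lift is uniquely the conjugate, by a matrix $\left(\begin{smallmatrix}1&x\\y&1\end{smallmatrix}\right)$ lifting the identity, of a lift $\rho'$ with $\rho'(g_0)$ diagonal. Since the crystalline condition and $a_p$ are invariant under conjugation, we get $A_p=\widehat A[[x,y]]$, where $\widehat A$ carries $\rho'$ and the variables $x,y$ have degrees $1,-1$.

\medskip
\textbf{Lemma 3.1.1.}
\begin{description}
\item[i.] \emph{We have $A=A_0[b,c]/(bc-\delta)$, where $b,c$ have degrees $1,-1$ and $\delta\in A_0$ is a unit in $A_0[1/p]$.}
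\item[ii.] \emph{In the reduced quotient of $\widehat A/\varpi$ we have $\delta=0$, and the diagonal entries of $\rho'$ are characters whose restrictions to inertia take values in $\F^\times$.}
\end{description}

\emph{Proof.} Our last condition on $\rb$ gives $H^2(G_p,\ad\,\rb)=0$, and shows that each off-diagonal character has one-dimensional $H^1$. So the unrestricted lifts $\rho'$ are parametrized by $\cO[[t_1,\dots,t_4,b,c]]$, with the $t_i$ in degree zero. Hence $A_w=A_0b^w$ and $A_{-w}=A_0c^w$ for $w>0$. At a point where $\delta=bc$ vanishes, $\rho'$ is triangular. Thus $\delta$ is a unit in $\widehat A[1/p]$, and therefore in $A_0[1/p]$. In particular $b$ and $c$ are nonzerodivisors, and i. follows.

For ii., we use the geometric Breuil-M\'ezard theorem \cite{Ki2}, \cite[Theorem 3.1.6]{EG}, fixing the determinant by an unramified twist. It implies that every component of $\mathrm{Spec}\,R_p^k/\varpi$ lies in the special fibre of a crystalline lifting ring whose two weights differ by an integer in $[1,p]$. In that range, a crystalline representation with reducible reduction is reducible \cite{BLZ}, and inertia acts on its constituents by powers of $\varepsilon$. The assertions therefore hold on every component. $\square$

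\medskip
The next lemma is the usual relative presentation \cite{Bo}, with the degrees recorded.

\medskip
\textbf{Lemma 3.1.2.} \emph{There is a presentation
\[
\widehat B=A^{\mathrm{loc}}[[x_1,\dots,x_g]]/(f_1,\dots,f_r),\qquad r=g+4m+4.
\]
If $\rb$ is reducible, we may take the $x_i$ and $f_j$ homogeneous of degrees $0$ and $\pm1$. The numbers $g_\pm$ and $r_\pm$ of those of degree $\pm1$ then satisfy $r_\pm=g_\pm+m+1$.}

\medskip
\emph{Proof.} It suffices to present $R^{\mathrm{gl}}$ over $R^{\mathrm{loc}}$. For a direct summand $W$ of $\ad\,\rb$, put
\[
C(W)=\mathrm{Cone}\Big(C^{\geq1}(G,W)\to\bigoplus_{v|Np\infty}C^{\geq1}(G_v,W)\Big)[-1],
\]
where $C^{\geq1}$ is the complex of continuous cochains with $C^0$ deleted. The relative tangent space is $H^1(C(\ad\,\rb))$. Choose a minimal surjection $R^{\mathrm{loc}}[[x_1,\dots,x_g]]\to R^{\mathrm{gl}}$, with kernel $J$, and let $\mathfrak n$ be the maximal ideal of its source.

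A functional on $J/\mathfrak nJ$ defines an extension of $R^{\mathrm{gl}}$ by $\F$. The obstruction to lifting $\rho$ to this extension, compatibly with the given local lifts, lies in $H^2(C(\ad\,\rb))$. If it vanishes then the extension splits over $R^{\mathrm{loc}}$, and the functional is zero by minimality. So $(J/\mathfrak nJ)^\vee$ embeds in $H^2(C(\ad\,\rb))$. In the reducible case we choose the $x_i$ homogeneous, and this embedding is then $\mathbf G_m$-equivariant. Adding zero relations if necessary, the generators and relations of each degree are counted by $h^1$ and $h^2$ of $C(W)$, for the corresponding summand $W$.

By Poitou-Tate duality $H^3(C(W))$ is dual to $H^0(G,W^\vee(1))=0$. Put $d=\dim W$ and $d^-=\dim W^{\sigma_\infty=-1}$. By the Euler characteristic formulas, $\dim Z^1-\dim H^2$ equals $d+d^-$ for $G$, $d$ for $G_\ell$, $2d$ for $G_p$, and $d^-$ for $G_\infty$. Thus $h^2(C(W))-h^1(C(W))=(m+1)d$. $\square$

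\subsection{Comparison in characteristic zero}

Write $\T=\T_{\{1\}}$, and let $M$ be the corresponding summand of $M_k(\Gamma_1(N),\cO)$. It consists of cusp forms, since Eisenstein series are ordinary.

\medskip
\textbf{Lemma 3.2.1.} \emph{The ring $\T$ is projective over $\cO[(\Z/N)^\times]$, and $\T_\Delta$ is its module of $\Delta$-coinvariants.}

\medskip
\emph{Proof.} As $N$ is squarefree and $p\geq5$, the Sylow $p$-subgroup of $(\Z/N)^\times$ acts freely on $X_1(N)$, cusps included. So the coherent cohomology of the sheaf of weight $k$ forms is computed by a complex of projective modules over the group ring, in degrees $0$ and $1$. Since $k\geq2$, its $H^1$ vanishes, and $M$ is projective. The $q$-expansion pairing identifies $\T$ with $\mathrm{Hom}_\cO(M,\cO)$ and $\T_\Delta$ with $\mathrm{Hom}_\cO(M^\Delta,\cO)$. Both claims follow. $\square$

\medskip
We shall use the following known theorems.
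\begin{description}
\item[(A)] Fix an odd reducible residual pseudorepresentation of $G$ whose two characters are distinct on $G_p$, and a de Rham lift of its determinant. The ring of pseudodeformations with this determinant which are reducible on $G_p$ is finite over the Iwasawa algebra parametrizing the restriction to inertia of one of the two local characters \cite[\S5.1]{Pan}.
\item[(B)] For an auxiliary $\rb$, twisted so that a chosen character of $\rb|G_p$ is unramified, the corresponding ring of Selmer (ordinary, weight two) deformations to $G$ is finite over $\cO$. Indeed it is a Hecke algebra, by \cite[Theorem 3.3]{Wi} and \cite{TW}. Here $\rb$ is of Wiles' type (B) at its ramified primes other than $p$, and theta series give ordinary modular lifts for either choice of character.
\item[(C)] For $p\geq5$, an odd irreducible representation $G\to\mathrm{GL}_2(\overline\Q_p)$ which is crystalline at $p$ with weights $0$ and $k-1$ comes from a newform of weight $k$ and level prime to $p$. The cases we need are due to Kisin \cite{Ki2} and Pan \cite{Pan}.
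\item[(D)] For a newform $f$ of weight $k\geq2$ and level prime to $p$, we have $H^1_f(\Q,\ad\,\rho_f)=0$ \cite[Theorem 5.4]{NT}. The condition imposed there on CM forms holds because the CM field is unramified at $p$.
\end{description}

\textbf{Proposition 3.2.2.} \emph{The ring $R$ is finite over $\cO$. There is a surjection $R\to\T$ taking $\mathrm{tr}\rho(\mathrm{Frob}_q)$, $\det\rho(\mathrm{Frob}_q)$, $a_p$, $u_\ell$ to $T_q$, $q^{k-1}\langle q\rangle$, $T_p$, $U_\ell$. It is an isomorphism after inverting $p$.}

\medskip
\emph{Proof.} Let $R'$ be a quotient of $R/\varpi$ which is a domain. Over $R'$ the determinant has finite order, so takes values in $\F^\times$. By Lemma 3.1.1, the trace on $G_p$ is a sum of two characters which are $\F^\times$-valued on inertia. In the auxiliary case the local representation is moreover triangular, since $b$ or $c$ maps to zero. After a twist, (A) or (B) shows that the traces generate a finite subring of $R'$. Hence $R'$ is finite. So $R/\varpi$ is Artinian, and $R$ is finite over $\cO$.

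Let $E$ be a sufficiently large finite extension of $\cO[1/p]$. By the theory of newforms, $\T\otimes E=\prod_fU_f$. Here $f$ runs over the newforms of weight $k$ and level $N_f|N$ whose Galois representation, $a_p(f)$, and $a_\ell(f)$ for $\ell|N_f$ have the prescribed reductions, and $U_f$ is the factor of
\[
\bigotimes_{\ell|N/N_f}E[u_\ell]/\big(\det(u_\ell-\rho_f(\mathrm{Frob}_\ell))\big)
\]
on which each $u_\ell$ lifts $\overline u_\ell$. Choose a lattice in $\rho_f$ with reduction $\rb$. For $\ell\nmid N_f$, the equations of $D_\ell$ hold over $U_f$ by definition. For $\ell|N_f$ they hold with $u_\ell=a_\ell(f)$, by local-global compatibility. We obtain maps $\widehat B\to U_f$, and hence a map $R\to\T\otimes E$. Our list of generators of $R$ shows that its image is $\T$.

Now let $R_x$ be a local factor of $R\otimes E$. We claim that $R\to R_x$ extends to $\widehat B$. This is clear in the auxiliary case. In the reducible case, Lemma 3.1.1 gives $B[1/p]=R[1/p][b^{\pm1}]$, so we may extend the map to $B$ by sending $b$ to any element of $E^\times$. Since $B_1B_{-1}$ lies in the maximal ideal of $R$, after enlarging $E$ we can choose this element so that $B_1$ and $B_{-1}$ both have topologically nilpotent image. They generate $B$ over $R$, so the map extends to the completion.

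We thus have a representation $G\to\mathrm{GL}_2(R_x)$ which is crystalline at $p$. Its reduction to $E$ is odd, and is irreducible already on $G_p$. By (C) it is some $\rho_f$. For $\ell|N$ it is tame and $\Sigma-1$ has rank at most one, so $N_f|N$. Since the local components of $f$ are generic, $H^1(G_\ell,\ad\,\rho_f)=H^1_f(G_\ell,\ad\,\rho_f)$. So (D) shows that our representation is $\rho_f\otimes_ER_x$. In particular its traces and $a_p$ lie in $E$.

For $\ell|N_f$ we have $Y\neq0$, and the equation $Y^\ast(\Phi-u_\ell)=0$ forces $u_\ell=a_\ell(f)$. The remaining $u_\ell$ satisfy $\det(\Phi-u_\ell)=0$. Hence the product of the $R_x$ belonging to $f$ is a quotient of $U_f$. This gives $\dim_ER\otimes E\leq\dim_E\T\otimes E$, as required. $\square$

\subsection{Patching}

\textbf{Proposition 3.3.1} (cf.\ \cite{Bao})\textbf{.} \emph{The ring $A_p$ is Cohen-Macaulay of dimension $6$.}

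\medskip
\emph{Proof.} The ring $A_p$ depends only on $k$ and $\rb|G_p$. We first find an auxiliary representation, of some squarefree level, with the same restriction to $G_p$.

Let $L=\Q(\sqrt{-\ell_0})$ for a prime $\ell_0\equiv-1\bmod4p$, so that $p$ splits in $L$, and put $U=\cO_L[1/p]^\times$. The two characters of $\rb|G_p$ define a character $\eta$ of $(L\otimes\Q_p)^\times$, say of order $n$. By the Grunwald-Wang theorem, an element of $L^\times$ which is locally a $2n$-th power at a set of primes of density one is an $n$-th power. Apply this to representatives of the finite group $U/U^{2n}$. We obtain primes $\mathfrak l_1,\dots,\mathfrak l_s$ of $L$, over distinct split rational primes other than $p$, such that $U\to\prod_j(\cO_L/\mathfrak l_j)^\times$ has kernel contained in $U^n$. Thus $\eta|U$ comes from an $\overline\F_p^\times$-valued character $\eta'$ of this product. Add one more such prime, split completely in $L(\sqrt U)$, and multiply $\eta'$ by its quadratic residue character.

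Then $\eta/\eta'$ is trivial on $U$, so it extends to an idele class character $\psi$ unramified outside $p$ and the $\mathfrak l_j$. The representation $\mathrm{Ind}\,\psi$ has the required restriction to $G_p$. At each other ramified prime it is the sum of an unramified character and a tame one. The ratio of $\psi$ to its conjugate is ramified at the last prime we added, so $\mathrm{Ind}\,\psi$ is absolutely irreducible over $\Q(\zeta_p)$.

For the rest of the proof let $\rb=\mathrm{Ind}\,\psi$, let $N$ be its conductor, and let $\Delta$ be the Sylow $p$-subgroup of $(\Z/N)^\times$. Then $R_\Delta$ imposes the minimally ramified condition at each $\ell|N$, given by a formally smooth quotient of $A_\ell$ of relative dimension $4$. Let $\mathfrak q$ be a minimal prime of $A_p$. By Lemma 3.1.2,
\[
\dim R_\Delta[[t]]/\mathfrak q\geq6+4m-(4m+4)=2.
\]
Since $R_\Delta$ is finite over $\cO$, this ring has a point in characteristic zero. By Proposition 3.2.2, every component of $A_p$ therefore contains a characteristic zero point coming from $\T_\Delta$.

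Let $\mathcal S$ be the subspace of $H^1(G,\ad\,\rb(1))$ of classes unramified at the primes dividing $N$, and put $h=\dim\mathcal S$. Given $n\geq1$ and a nonzero $\xi\in\mathcal S$, there are infinitely many primes $q\equiv1\bmod p^n$ such that $\rb(\mathrm{Frob}_q)$ has distinct eigenvalues and $\xi(\mathrm{Frob}_q)$ has a nonzero diagonal entry in an eigenbasis. If $\xi$ has a nonzero trace-free part, this is the argument of \cite[Theorem 2.49]{DDT}. Otherwise $\xi$ is a Kummer class. It stays nonzero over the field cut out by $\rb$ and $\zeta_{p^n}$, as $\rb$ has image of order prime to $p$, and Chebotarev's theorem applies. In either case, take $\overline u_q$ to be the eigenvalue belonging to the other diagonal entry.

The lifts parametrized by $A_q$ are sums of two characters, of which the one lifting $\overline u_q$ is unramified. This condition defines a subspace of $H^1(G_q,\ad\,\rb)$ of dimension $h^0(G_q,\ad\,\rb)+1$, and $\xi$ does not lie in its annihilator. So we can find a set $Q_n$ of $h$ such primes for which the dual Selmer group, with no condition at $p$, is zero.

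Let $R_n\to\T_n$ be our rings at level $N\prod_{q\in Q_n}q$, with the same group $\Delta$. Framing them adds three variables $z_1,z_2,z_3$. By the Greenberg-Wiles formula, $R_n[[z]]$ is generated over $A_p$ by $h-h^0(G_\infty,\ad\,\rb)=h-2$ elements. Set
\[
R_\infty=A_p[[y_1,\dots,y_{h-2}]],\qquad S_\infty=\cO[[z_1,z_2,z_3,s_1,\dots,s_h]].
\]
Both rings have dimension $h+4$, and we have surjections $R_\infty\to\T_n[[z]]$. Let $1+s_i$ act through a generator of the $p$-part of the diamond operators at the $i$-th prime of $Q_n$. By Lemma 3.2.1, $\T_n[[z]]$ is free over $S_\infty/((1+s_i)^{p^{n_i}}-1)_i$ for some $n_i\geq n$. Moreover $R_n/(s)=R_\Delta$. So $\T_n/(s)$ is the maximal $\cO$-flat quotient of $R_\Delta$, which is $\T_\Delta$, by Proposition 3.2.2.

Taylor-Wiles patching now gives a quotient $\T_\infty$ of $R_\infty$ which is finite free over $S_\infty$ and surjects onto $\T_\Delta[[z]]$ as an $A_p$-algebra. Thus $\T_\infty$ is Cohen-Macaulay of dimension $h+4$, and its spectrum is a union of components of $\mathrm{Spec}\,R_\infty$. We have seen that it meets every component in characteristic zero, where the components are disjoint by regularity. Since $R_\infty$ is reduced, $R_\infty=\T_\infty$. Hence $A_p$ is Cohen-Macaulay. $\square$

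\subsection{Proof of Theorem 1.2}

Let $\rb$ be reducible again. Take the presentation of Lemma 3.1.2, and let $P$ be the graded ring attached to $A^{\mathrm{loc}}[[x_1,\dots,x_g]]$, so that $R=(P/(f_1,\dots,f_r))_0$. We check the three assumptions of Theorem 2.1.1.

By Lemma 3.1.1, $A_p$ is a completion of $A_0[b,c,x,y]/(bc-\delta)$, which has type $(2,2)$. Each $D_\ell$ has type $(1,1)$, and all these rings are $\cO$-flat. So $P$ has type $(a_+,a_-)$ with
\[
a_\pm=2+m+g_\pm=r_\pm+1,
\]
which gives assumption i. By Proposition 3.3.1 and Lemma 2.2.1,
\[
\mathrm{depth}\,P\geq6+4m+g=r+2,
\]
which is assumption ii. Assumption iii. holds because $R$ is finite over $\cO$.

Therefore $R$ has depth one. Being finite over $\cO$, it is flat, and so embeds in $R[1/p]=\T[1/p]$. The surjection $R\to\T$ is thus an isomorphism. Taking $\Delta$-coinvariants and applying Lemma 3.2.1 gives $R_\Delta\simeq\T_\Delta$. $\square$

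\section{Counterexamples}

We now prove Theorem 1.1. We need only the following feature of the local conditions defining $\tilde R_{\Delta,k}$; see \cite[\S\S1.5.1--1.5.2]{HPW}. Let $\rb:G\to\mathrm{GL}_2(\F_p)$ be odd with determinant $\omega^{k-1}$. Suppose it has an unramified quotient with Frobenius eigenvalue $u_\ell$ at each $\ell|N$, and that $\rb|G_p$ lifts to a crystalline representation with weights $0$ and $k-1$ whose Frobenius trace reduces to $a_p$. Then $(\rb,a_p,(u_\ell))$ defines an $\F_p$-point of $\tilde R_{\Delta,k}$.

Recall that the operator $\theta=q\,d/dq$ on modular forms mod $p$ raises weights by $p+1$. If the filtration $w(F)$ of a form $F$ is prime to $p$, then $w(\theta F)=w(F)+p+1$ \cite{Ka}. Put $E_2=-\frac1{24}+\sum_{n\geq1}\sigma_1(n)q^n$. For each $d$, the series $E_2(z)-dE_2(dz)$ is a modular form of weight two on $\Gamma_0(d)$. Modulo $p$, the series $E_2$ is the expansion of a level one form of weight $p+1$ which has no zero in common with the Hasse invariant \cite{SD}. So $w(E_2)=p+1$ at every level prime to $p$.

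Let $k=2+i(p+1)$ and $\rb=\omega^i\oplus\omega^{i+1}$. The series $\theta^i(E_2(z)-2E_2(2z))$ is a nonzero mod $p$ cusp form of weight $k$ on $\Gamma_0(2)$. It is killed by $T_p$, and has $T_q$-eigenvalue $q^i+q^{i+1}$ for every prime $q\nmid2p$. By the Deligne-Serre lemma, these eigenvalues lift to an eigenform $f$ in characteristic zero. The representation $\rho_f|G_p$ is crystalline with weights $0$ and $k-1$, and its Frobenius trace $a_p(f)$ reduces to zero. After enlarging the coefficients, it has a lattice with reduction $\rb|G_p$.

Now $\rb$ is unramified away from $p$, has determinant $\omega^{2i+1}=\omega^{k-1}$, and has $\omega^{i+1}$ as a quotient. So it defines a point of $\tilde R_{\Delta,k}$ with $a_p=0$ and $u_\ell=\ell^{i+1}$.

Suppose this point factored through $\tilde\T_{\Delta,k}$. Then there would be a nonzero mod $p$ eigenform $F$ of weight $k$ on $\Gamma_1(N)$ with these eigenvalues and trivial character. Its constant term vanishes because $T_pF=0$, so we may normalize it by $a_1(F)=1$. Comparing Euler factors gives
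\[
F=\theta^iE,\qquad E=\sum_{d|N}\mu(d)E_2(dz).
\]
But
\[
E=\frac{\varphi(N)}{N}E_2-\sum_{d|N}\frac{\mu(d)}{d}\big(E_2(z)-dE_2(dz)\big),
\]
and the sum on the right is a form of weight two. As $p\nmid\varphi(N)$, we get $w(E)=p+1$. The numbers $j(p+1)$ for $1\leq j\leq i$ are prime to $p$, so
\[
w(F)=(i+1)(p+1)=k+p-1>k.
\]
This contradiction proves Theorem 1.1. $\square$

\medskip
The smallest case is $p=5$, $N=1$, $k=8$. Here $\tilde\T=\Z_5$, with the single residual representation $1\oplus\omega^3$. The level two form
\[
\eta(z)^8\eta(2z)^8=q-8q^2+12q^3+64q^4-210q^5+\cdots
\]
supplies a crystalline lift at $5$ of $\omega\oplus\omega^2$, and so a second maximal ideal of the level one ring $\tilde R$.

\end{document}
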